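\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}

\title{Simulated annealing for independent sets\\ in arbitrary bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider simulated annealing for the maximum independent set problem, started from the empty set, on bipartite graphs with $n$ vertices. Such graphs contain independent sets of size at least $n/2$. We construct bipartite graphs on which every temperature schedule, adaptive or not, stays below size $n^{2/3+\varepsilon}$ for $\exp(n^{\varepsilon})$ steps, except with probability $\exp(-n^{\varepsilon})$. This answers a question of Chen, Mikulincer, Reichman and Wein, who obtained a logarithmic gap and asked for a polynomial one. The exponent $2/3$ is optimal. At zero temperature the process is the randomized greedy algorithm, and we show that the smallest expected size of its output, over all bipartite graphs, is asymptotic to $(9n^2\log n/4\pi)^{1/3}$. Both bounds come from the imbalance between the two sides of the graph, whose variance under the greedy algorithm turns out to be exactly the number of edges.

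\medskip\noindent
\emph{Keywords:} Simulated annealing, Metropolis process, hard-core model, bipartite graphs, randomized greedy algorithm.\\
\emph{MSC2020:} 05C69, 60C05, 60J20, 68W25, 68W40.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

Section~\ref{ss:motivation} describes the problem and the related literature, and Section~\ref{ss:model} defines the processes that we study. Section~\ref{ss:previous} recalls the best earlier bound for bipartite graphs and the question that it left open. Section~\ref{ss:outline} explains where the exponent $2/3$ comes from and how the paper is arranged.

\subsection{Motivation and background}\label{ss:motivation}

\emph{Simulated annealing} \cite{KGV} is a local search method that accepts unfavorable moves with a probability governed by a temperature. Under sufficiently slow cooling it converges to an optimum \cite{Hajek}, but much less is known about what it achieves in polynomial time. Slow mixing does not settle this issue, because a chain may find a good solution long before it equilibrates.

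The maximum independent set problem is a standard test case. Lower bounds on the running time go back to Sasaki and Hajek \cite{SH} for matchings and to Jerrum \cite{Jerrum} for cliques in random graphs. Chen, Mossel and Zadik \cite{CMZ} treated planted cliques when the process starts from the empty set. On the positive side, the fixed-temperature process is an approximation scheme on forests \cite{CMRW} and, as Skachkov and Dorn \cite{SD} recently proved, on every class of graphs that excludes a minor. On general graphs, Chen, Mikulincer, Reichman and Wein \cite{CMRW} showed that no schedule achieves ratio $n^{-1+\varepsilon}$ in polynomial time.

In the present paper we determine the exponent for \emph{bipartite graphs}. Here the optimum can be computed in polynomial time, and one of the two sides is already within a factor $2$ of it. Any large gap is therefore due to the dynamics and not to the hardness of the problem. We find that the worst-case ratio is $n^{-1/3+o(1)}$.

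The zero-temperature case is the \emph{randomized greedy algorithm}, also known as random sequential adsorption (see \cite{KMMS} for an overview). Shearer's argument \cite{Shearer} shows that on triangle-free graphs of average degree $d$ its output has expected size at least $(1+o_d(1))\,n\log d/d$. This bound becomes weak as $d$ grows. We show that on bipartite graphs a second contribution, of order $\sqrt{nd}$, takes over.

\subsection{Mathematical model}\label{ss:model}

Logarithms are natural, and asymptotic notation refers to $n\to\infty$.

\begin{definition}{\bf [Annealing]}\label{def:model}
$\mbox{}$\\
{\bf (1) Graph.} $G$ is a finite simple bipartite graph with sides $L$ and $R$. It has $n$ vertices, $m$ edges, average degree $d=2m/n$ and maximum degree $\Delta$. Its independence number is $\alpha(G)\geq n/2$. Given an independent set $I$, a vertex is \emph{occupied} if it lies in $I$, and \emph{free} if neither it nor any of its neighbors lies in $I$.\\
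{\bf (2) Metropolis step.} A step at \emph{fugacity} $\lambda\in(0,\infty]$ proposes a uniformly random vertex. If this vertex is free, then it is inserted with probability $\min\{1,\lambda\}$. If it is occupied, then it is removed with probability $\min\{1,1/\lambda\}$. Otherwise nothing changes.\\
{\bf (3) Simulated annealing.} Starting from $I_0=\emptyset$, the set $I_\tau$ is obtained from $I_{\tau-1}$ by a Metropolis step at fugacity $\lambda_\tau\in[1,\infty]$, i.e., at temperature $1/\log\lambda_\tau$. The \emph{schedule} $(\lambda_\tau)_{\tau\geq1}$ may depend on the graph and on the past of the process.\\
{\bf (4) $\kappa$-annealing.} Let $\kappa\geq1$ be an integer and let $I_0=\emptyset$. Before step $\tau$, a \emph{controller} chooses $\gamma_\tau\in[1/\kappa,1]$. A uniformly random vertex is then proposed. If it is free, then it is inserted with probability $\gamma_\tau$. If it is occupied, then the controller decides whether to remove it. The controller may use the graph, the past and private randomness. When deciding on a removal it also knows the proposed vertex. It does not know future proposals.\\
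{\bf (5) Worst-case ratio.} We put
\begin{equation}
\rho(n,T)=\min_G\ \sup\ \frac{\EE\big[\max_{\tau\leq T}|I_\tau|\big]}{\alpha(G)},
\end{equation}
where the minimum is over the bipartite graphs with $n$ vertices and the supremum is over the schedules in (3).
\end{definition}

Our negative result holds for the larger class in (4). Simulated annealing is the case $\kappa=1$, which also allows the temperature to depend on the vertex. The case $\kappa=2$ includes heat-bath dynamics at fugacities $\lambda_\tau\geq1$. General $\kappa$ includes all Metropolis schedules with $\lambda_\tau\geq1/\kappa$.

\subsection{The logarithmic bound}\label{ss:previous}

The strongest earlier bound for bipartite graphs that we know of is the following. It is not used in our proofs.

\begin{theorem}{\bf [Logarithmic gap {\cite[Theorem 3]{CMRW}}]}\label{thm:old}
Let $d_n\leq\frac1{100}\log n$. There are $\eta>0$ and bipartite graphs $G_n$ with $\Theta(n)$ vertices such that, for every schedule,
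\begin{equation}
\PP\Big(\max_{\tau\leq\exp(n^\eta)}|I_\tau|\geq(4+o(1))\frac{\log d_n}{d_n}\,\alpha(G_n)\Big)\leq\exp(-n^\eta).
\end{equation}
\end{theorem}

The smallest ratio covered by Theorem~\ref{thm:old} has order $\log\log n/\log n$. In \cite[Section 1.1]{CMRW} the authors ask whether simulated annealing in fact fails to reach ratio $n^{-c}$ on bipartite graphs, for some $c\in(0,1)$. We prove that it does fail for every $c<\frac13$, and that ratio $n^{-1/3}$ is always reached in expectation.

\subsection{Key idea and outline}\label{ss:outline}

The heuristic is as follows. When the greedy algorithm selects a vertex on one side, it discards the neighbors of that vertex on the other side. Every edge threatens its two endpoints equally, so the \emph{imbalance} between the sides is a martingale. On a random bipartite graph the two sides shrink together while about $n\log d/d$ vertices are selected. One side is then exhausted, and the algorithm collects what is left of the other. This remainder is the accumulated imbalance, which has order $\sqrt{nd}$. The sum
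\begin{equation}\label{eq:heuristic}
\frac{n\log d}{d}+\sqrt{nd}
\end{equation}
is smallest for $d=n^{1/3+o(1)}$. We show that, asymptotically, no bipartite graph is worse.

To pass to positive temperature we replace each vertex by a \emph{cloud} of twins, so that an occupied cloud tends to stay occupied. Irreversible occupation was used to describe hard-core dynamics on bipartite graphs by a randomized greedy algorithm in \cite{BdHNS}, for queue-based activation rates, and in \cite{CMRW}, for simulated annealing. The blow-up of a random bipartite graph, and the use of a martingale to compare its two sides, are taken from \cite[Section 5]{CMRW}. At the exponent $2/3$, however, the process cannot simply be coupled with the greedy algorithm. Polynomially many clouds may be vacated, the controller can favor one side when vacating them, and the dynamics amplifies any relative imbalance. We deal with this through a \emph{comparison process} that bounds all controllers at once and whose imbalance has a small total drift.

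\paragraph{Outline.}
Section~\ref{sec:alg} defines the greedy algorithm and states its two basic properties. Section~\ref{sec:theorems} contains the main theorems. Section~\ref{sec:blowup} constructs the hard graphs and analyzes the comparison process. Section~\ref{sec:analysis} proves the properties of the algorithm, and Section~\ref{sec:proofs} proves the main theorems.

\section{Algorithm}\label{sec:alg}

We define the algorithm in Section~\ref{ss:algdef}, state its properties in Section~\ref{ss:algprop} (Propositions~\ref{prop:imbalance}--\ref{prop:minority} below), and illustrate the first of them in Section~\ref{ss:example}.

\subsection{Definition of the algorithm}\label{ss:algdef}

\begin{definition}{\bf [Randomized greedy algorithm]}
Put $G_0=G$ and $J_0=\emptyset$. As long as the \emph{residual graph} $G_j$ has a vertex:
\begin{itemize}
\item Select a vertex $v$ of $G_j$ uniformly at random and put $J_{j+1}=J_j\cup\{v\}$.
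\item Obtain $G_{j+1}$ by deleting $v$ and its neighbors from $G_j$.
\end{itemize}
Once $G_j$ is empty, both sequences remain constant. We write $V_j$ for the vertex set of $G_j$ and $m_j$ for its number of edges. The output is $I^*=J_n$, and $\mu(G)=\EE|I^*|$.
\end{definition}

Simulated annealing with $\lambda_\tau\equiv\infty$ runs through the sets $J_0,J_1,\ldots$. Given these sets, it waits at a non-final $J_j$ for a geometric time with mean $n/|V_j|$. Since $|V_j|$ is strictly decreasing, the time $\tau^*$ at which it reaches $I^*$ satisfies
\begin{equation}\label{eq:wait}
\EE[\tau^*\mid(J_j)_{j\geq0}]\leq n(1+\log n).
\end{equation}

\begin{definition}{\bf [Imbalance and minority]}
The \emph{imbalance} and the \emph{minority} of the output are
\begin{equation}
M=|I^*\cap L|-|I^*\cap R|,\qquad M^{\min}=\min\{|I^*\cap L|,|I^*\cap R|\}.
\end{equation}
\end{definition}

The identity
\begin{equation}\label{eq:split}
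|I^*|=2M^{\min}+|M|
\end{equation}
separates the two contributions in \eqref{eq:heuristic}.

\subsection{Properties of the algorithm}\label{ss:algprop}

The first two moments of the imbalance depend only on the numbers of vertices and edges.

\begin{proposition}{\bf [Law of the imbalance]}\label{prop:imbalance}
\begin{itemize}
\item[{\rm (i)}] For every bipartite graph, $\EE M=|L|-|R|$ and $\mathrm{Var}(M)=m$.
\item[{\rm (ii)}] Along every sequence of bipartite graphs with $m\geq1$ and $\Delta^2/m\to0$, the variable $(M-\EE M)/\sqrt m$ converges in distribution to a standard normal. Moreover,
\begin{equation}\label{eq:absM}
\EE|M|\geq(1+o(1))\sqrt{2m/\pi},
\end{equation}
with asymptotic equality when $|L|=|R|$.
\end{itemize}
\end{proposition}

The second property says that the vertices counted by Shearer's bound are selected early, when the two sides are still nearly even.

\begin{proposition}{\bf [Size of the minority]}\label{prop:minority}
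For every bipartite graph with $d>0$ and every $t>0$,
\begin{equation}
2\,\EE M^{\min}\geq e^{-2t}\,\frac nd\,\log(1+dt)-2t\mu(G)-\sqrt{\mu(G)}.
\end{equation}
\end{proposition}

Both propositions will be proved in Section~\ref{sec:analysis}.

\subsection{Example}\label{ss:example}

Take the path $v_1v_2v_3v_4$ with $L=\{v_1,v_3\}$. The output is $\{v_1,v_3\}$, $\{v_2,v_4\}$ or $\{v_1,v_4\}$, with probabilities $\frac38$, $\frac38$ and $\frac14$. The corresponding imbalances are $2$, $-2$ and $0$, so $\mathrm{Var}(M)=3=m$. On the complete bipartite graph $K_{N,N}$ the first selection decides the outcome. Hence $M=\pm N$ and $\mathrm{Var}(M)=N^2=m$. This second example shows that the normal limit needs a condition on $\Delta$.

\section{Main theorems}\label{sec:theorems}

Section~\ref{ss:annealthm} bounds what any annealing process can achieve (Theorem~\ref{thm:main} below). Section~\ref{ss:greedythm} gives the matching guarantees at zero temperature (Theorems~\ref{thm:greedy}--\ref{thm:tail} below) and the resulting approximation ratio. Section~\ref{ss:discussion} discusses the scope of these results. All proofs are in Section~\ref{sec:proofs}.

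\subsection{Arbitrary schedules}\label{ss:annealthm}

\begin{theorem}{\bf [Polynomial gap]}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $n\geq2$ and $\kappa\geq1$ be integers, and let $r,s\geq\log n$. Then there is a bipartite graph with $n$ vertices on which every $\kappa$-annealing process satisfies
\begin{equation}
\PP\Big(\max_{\tau\leq e^s}|I_\tau|>C\,(\kappa rs)^{1/3}\,n^{2/3}\log n\Big)\leq e^{-r}.
\end{equation}
\end{theorem}

The graph is chosen before the controller, and the controller knows the graph. The proof gives $C=65000$, which we have not tried to optimize.

\subsection{Zero temperature}\label{ss:greedythm}

Our second theorem identifies the worst case of the greedy algorithm, including the constant.

\begin{theorem}{\bf [Worst case of the greedy algorithm]}\label{thm:greedy}
With the minimum taken over all bipartite graphs with $n$ vertices,
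\begin{equation}
\min_G\mu(G)=(1+o(1))\Big(\frac{9}{4\pi}\,n^2\log n\Big)^{1/3}.
\end{equation}
\end{theorem}

Our third theorem bounds the probability of an unusually large output from below.

\begin{theorem}{\bf [Upper tail]}\label{thm:tail}
For every bipartite graph with $n$ vertices and every integer $1\leq K\leq n/8$,
\begin{equation}
\PP(|I^*|\geq K)\geq\Big(\frac Kn\Big)^2\exp\Big(-\frac{64K^3}{n^2}\Big).
\end{equation}
\end{theorem}

The answer to the question of \cite{CMRW} follows.

\begin{corollary}{\bf [Approximation ratio]}\label{cor:ratio}
\begin{itemize}
\item[{\rm (i)}] For every $\varepsilon>0$ and all large $n$ there is a bipartite graph $G$ with $n$ vertices on which every schedule satisfies
\begin{equation}
\PP\Big(\max_{\tau\leq\exp(n^\varepsilon)}|I_\tau|\geq n^{-1/3+\varepsilon}\alpha(G)\Big)\leq\exp(-n^\varepsilon).
\end{equation}
\item[{\rm (ii)}] For every $a>1$ there is a constant $C_a$ such that, for all large $n$,
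\begin{equation}
\tfrac12\,n^{-1/3}(\log n)^{1/3}\leq\rho(n,n^a)\leq C_a\,n^{-1/3}(\log n)^{5/3}.
\end{equation}
\end{itemize}
\end{corollary}

\subsection{Discussion}\label{ss:discussion}

In the worst case over bipartite graphs, polynomial-time annealing improves on zero temperature by at most a polylogarithmic factor. Restarts do not change the exponent. Indeed, Theorem~\ref{thm:main} with $r=2n^\varepsilon$ and a union bound cover $\exp(n^\varepsilon)$ runs. Conversely, Theorem~\ref{thm:greedy} gives $\PP(|I^*|\geq\mu(G)/2)\geq\mu(G)/2n\geq n^{-1/3}$ for large $n$. So the best of $n^{1/3}\log n$ greedy runs has size at least $\mu(G)/2$ with high probability.

The factor $r^{1/3}$ in Theorem~\ref{thm:main} is needed. For $4\log n\leq r\leq n/4$, Theorem~\ref{thm:tail} shows that on every bipartite graph the greedy algorithm reaches size $\lfloor(rn^2/128)^{1/3}\rfloor$ with probability at least $e^{-r}$. The factor $\kappa^{1/3}$ shows that a polynomial gap persists well beyond infinite temperature, as long as the fugacity stays above $n^{-1+\varepsilon}$.

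We leave three points open: the exact power of the logarithm in Corollary~\ref{cor:ratio}(ii), the worst-case median of a single run, and the power of schedules with no lower bound on the fugacity.

\section{Annealing on a blown-up random graph}\label{sec:blowup}

Section~\ref{ss:construction} fixes the graph and a convenient form of the dynamics. Section~\ref{ss:comparison} introduces the comparison process. Section~\ref{ss:growth} shows that each side acquires enough occupied clouds to block almost all of the other side (Proposition~\ref{prop:growth} below). Section~\ref{ss:persistence} shows that most of these clouds stay occupied for an exponential time (Proposition~\ref{prop:persistence} below).

\subsection{Construction}\label{ss:construction}

Let $n,\kappa,r,s$ be as in Theorem~\ref{thm:main}. Put
\begin{equation}\label{eq:parameters}
\begin{gathered}
\ell=\log n,\qquad u=1000\,\ell\Big(\frac{\kappa rs}{n}\Big)^{1/3},\qquad p=\frac{u^2}{2000\,\ell r},\qquad q=1-p,\qquad k=\frac\ell p,\\
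h=\lceil5s\rceil,\qquad w=8\kappa h,\qquad N=\Big\lfloor\frac n{2w}\Big\rfloor,\qquad T=2^h.
\end{gathered}
\end{equation}
We aim for the bound $65un$, which is trivial when $u>\frac1{64}$. We therefore assume throughout that $u\leq\frac1{64}$. Then $\kappa rs\leq n/(64000\,\ell)^3$, which forces $\ell\geq30$. Consequently $w\leq48\kappa s\leq n/2$ and $N\geq n/(192\kappa s)$. Substitution in \eqref{eq:parameters} gives
\begin{equation}\label{eq:relations}
uN\geq1000\,pk^2=1000\,\ell k,\qquad\frac1p\geq20r,\qquad2w\leq un,\qquad u\geq\frac1n.
\end{equation}

\begin{definition}{\bf [Blow-up]}
Let $H$ be a bipartite graph with $N$ nodes on each side. We call these nodes \emph{left clouds} and \emph{right clouds}. The graph $G(H)$ has $w$ vertices in each cloud, and two vertices are adjacent when their clouds are adjacent in $H$. We add $n-2Nw<2w$ isolated vertices, so that $G(H)$ has $n$ vertices. By \emph{random $H$} we mean that each left-right pair of clouds is an edge independently with probability $p$.
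\end{definition}

\begin{lemma}{\bf [Blocking]}\label{lem:blocking}
With probability greater than $\frac12$, a random $H$ has the following property. For every set $\mathcal C$ of clouds on one side with $q^{|\mathcal C|}\leq8u$, at most $64uN$ clouds on the other side have no neighbor in $\mathcal C$.
\end{lemma}

\begin{proof}
It suffices to consider sets of size $j$, where $j$ is the least integer with $q^j\leq8u$. Since $q^j>4u>1/n$, we have $j<k$. Hence there are at most $2n^k=2e^{pk^2}\leq2e^{uN}$ such sets. For each of them, the number of non-neighbors is binomial with mean at most $8uN$. It exceeds $64uN$ with probability at most $\exp(8(e-1)uN-64uN)\leq e^{-50uN}$. A union bound completes the proof.
\end{proof}

Next we take the insertion probabilities out of the controller's hands.

\begin{definition}{\bf [Marked dynamics]}
Let $(v_\tau,\xi_\tau)_{\tau\geq1}$ be i.i.d., with $v_\tau$ a uniform vertex and $\xi_\tau$ an independent Bernoulli variable with mean $1/\kappa$. Step $\tau$ is \emph{marked} if $\xi_\tau=1$. A \emph{marked dynamics} starts from $I_0=\emptyset$ and proposes $v_\tau$ at step $\tau$. A free vertex is inserted if and only if the step is marked. An occupied vertex is kept or removed according to an arbitrary, possibly randomized, rule that does not use future steps.
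\end{definition}

\begin{lemma}{\bf [Embedding]}\label{lem:embedding}
Every $\kappa$-annealing process can be realized as a marked dynamics observed along a subsequence of steps that contains all the marked steps.
\end{lemma}

\begin{proof}
For $\kappa=1$ there is nothing to prove. Otherwise, let $\gamma$ be the insertion probability that the controller has chosen for its next step. Declare a marked step to be \emph{used}. Declare an unmarked step to be used with probability $(1-\gamma)/(\gamma(\kappa-1))\leq1$, independently of the proposed vertex. At a used step follow the controller's removal decision, and at an unused step remove nothing. Unused steps do not change the set. At the next used step the proposal is uniform and, independently, the step is marked with probability $\gamma$. So the used steps have the required law.
\end{proof}

\subsection{The comparison process}\label{ss:comparison}

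The following process favors the left side. It depends on $H$ and on $(v_\tau,\xi_\tau)_{\tau\geq1}$, but not on the removal rule.

\begin{definition}{\bf [Comparison process]}\label{def:comparison}
The process consists of a set $A_\tau$ of left clouds, a set $F_\tau$ of right clouds, and a set $B_\tau$ of vertices lying in distinct clouds of $F_\tau$. All three are initially empty. At each step they are updated as follows.
\begin{itemize}
\item If the step is marked and proposes a vertex in a left cloud $i\notin A$, then $i$ is added to $A$, provided $i$ is adjacent to no cloud that meets $B$.
\item If the step is marked and proposes a vertex $v$ in a right cloud $j\notin F$, then $j$ is added to $F$. Moreover, $v$ is added to $B$, provided $j$ is adjacent to no cloud in $A$.
\item If the step, marked or not, proposes a vertex of $B$, then this vertex is deleted from $B$.
\end{itemize}
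In all other cases nothing changes. We write $D_\tau$ for the number of deletions from $B$ up to time $\tau$, and put
\begin{equation}
x_\tau=q^{|A_\tau|},\qquad y_\tau=q^{|B_\tau|},\qquad\omega=\frac{Nw}{\kappa n},\qquad S_\tau=\omega\sum_{j<\tau}x_j.
\end{equation}
\end{definition}

Note that $\omega/N$ is the probability that a step is marked and proposes a vertex in a given cloud.

\begin{lemma}{\bf [Domination]}\label{lem:domination}
For every $H$, every marked dynamics on $G(H)$ and every $\tau$, we have $B_\tau\subseteq I_\tau$, and every left cloud that meets $I_\tau$ belongs to $A_\tau$.
\end{lemma}

\begin{proof}
We use induction on $\tau$. Suppose that a vertex of a left cloud is inserted into $I$. Then the step is marked and the vertex has no neighbor in $I\supseteq B$, so its cloud belongs to $A$ after the step. Suppose next that $v$ is added to $B$. Then the step is marked and $v$ has no neighbor in a cloud of $A$, hence none in $I$. So $v\in I$ after the step. Finally, a vertex leaves $I$ only when it is proposed, and in that case it also leaves $B$.
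\end{proof}

Now let $H$ be random and independent of the proposals and marks. Let $\mathcal G_\tau$ be generated by $(v_j,\xi_j,A_j,B_j)_{j\leq\tau}$. This filtration does not reveal all of $H$.

\begin{lemma}{\bf [Transition probabilities]}\label{lem:transition}
Given $\mathcal G_\tau$, at step $\tau+1$:
\begin{itemize}
\item[{\rm (i)}] $A$ grows with probability at most $\omega y_\tau$.
\item[{\rm (ii)}] $B$ grows with probability $\omega(1-|F_\tau|/N)\,x_\tau$.
\item[{\rm (iii)}] $B$ shrinks with probability at most $\omega|B_\tau|/N$.
\end{itemize}
These three events are mutually exclusive.
\end{lemma}

\begin{proof}
Fix the proposals, the marks and a trajectory of the comparison process up to time $\tau$. The event that $H$ produces this trajectory is the intersection of the outcomes of the adjacency tests in Definition~\ref{def:comparison}.

None of these tests involves an edge at a right cloud $j\notin F_\tau$. So the edges at $j$ still have their original law, which gives (ii).

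Consider a left cloud $i\notin A_\tau$. The tests of right clouds do not involve edges at $i$, because $A$ is increasing. Every earlier test of $i$ found a neighbor in a specified set. Hence the conditioning event is the intersection of an increasing event in the edges at $i$ with an event in the other edges. The event that $i$ passes its next test is decreasing in the edges at $i$ and has unconditional probability $y_\tau$. By Harris' inequality \cite{Harris}, increasing and decreasing events are non-positively correlated under a product measure. The conditional probability is therefore at most $y_\tau$, which gives (i).

The probability in (iii) equals $|B_\tau|/n$, and $1/n\leq\omega/N$ because $w\geq\kappa$.
\end{proof}

\subsection{Growth of a blocking set}\label{ss:growth}

Let $\sigma$ be the first time $\tau$ at which at least one of the following holds:
\begin{equation}\label{eq:stop}
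\begin{gathered}
\text{(a) } y_\tau\leq2u,\qquad\text{(b) } y_\tau-x_\tau\geq u,\qquad\text{(c) } S_\tau\geq8k,\\
\text{(d) } D_\tau\geq\frac1{4p},\qquad\text{(e) } |F_\tau|\geq2\omega\tau+k.
\end{gathered}
\end{equation}
We say that the comparison process \emph{succeeds} if (a) holds at time $\sigma$. The next estimates hold for every $H$.

\begin{lemma}{\bf [Estimates before stopping]}\label{lem:before}
We have $\sigma\geq1$, $S_\sigma\leq9k$ and $\omega\sigma\leq9k/u$. For all $\tau<\sigma$,
\begin{equation}
x_\tau>y_\tau/2>u,\qquad|A_\tau|,|B_\tau|<k,\qquad|F_\tau|\,y_\tau\leq45k,\qquad|F_\tau|\leq N/2.
\end{equation}
\end{lemma}

\begin{proof}
None of (a)--(e) holds at time $0$. Let $\tau<\sigma$. The failure of (a) and (b) gives $x_\tau>y_\tau-u>y_\tau/2>u$. As $u\geq1/n$ and $q\leq e^{-p}$, it follows that $|A_\tau|,|B_\tau|<k$. Before time $\sigma$ the increments of $S$ lie in $[\omega u,1]$. Hence $\sigma$ is finite and $\omega u\sigma\leq S_\sigma\leq8k+1\leq9k$.

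For $j\leq\tau$ we have $|B_j|\leq|B_\tau|+D_\tau$. Since (d) fails,
\[
x_j\geq\tfrac12y_j\geq\tfrac12(1-pD_\tau)\,y_\tau\geq\tfrac38y_\tau.
\]
Summing over $j<\tau$ yields $\omega\tau y_\tau\leq\frac83S_\tau\leq22k$. Since (e) fails, $|F_\tau|y_\tau\leq44k+k$. Finally, $|F_\tau|\leq45k/2u\leq N/2$ by \eqref{eq:relations}.
\end{proof}

\begin{proposition}{\bf [The comparison process succeeds]}\label{prop:growth}
For random $H$, the comparison process succeeds with probability at least $1-4e^{-4r}$.
\end{proposition}

\begin{proof}
We show that each of (b)--(e) holds at time $\sigma$ with probability at most $e^{-4r}$. In each case we exhibit a positive $(\mathcal G_\tau)$-supermartingale, stopped at $\sigma$ and started at $1$, that is at least $e^{4r}$ on the event in question. Markov's inequality then gives the claim. We use Lemmas~\ref{lem:transition}--\ref{lem:before} throughout, and we recall that $k\geq1/(5p)\geq4r$.

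\medskip\noindent
(b) Write $x,y,F$ for the values at a time $\tau<\sigma$, and let $\zeta$ be the next increment of $y-x$. It equals $px$ if $A$ grows, $-py$ if $B$ grows, $py/q\leq2py$ if $B$ shrinks, and $0$ otherwise. The leading terms in its mean cancel:
\begin{equation}
\EE[\zeta\mid\mathcal G_\tau]\leq\omega pxy-\omega p\Big(1-\frac{|F|}N\Big)xy+\frac{2\omega pky}N
=\frac{\omega p}N\big(x|F|y+2ky\big)\leq\frac{49pk}N\,\omega x.
\end{equation}
Similarly,
\begin{equation}
\EE[\zeta^2\mid\mathcal G_\tau]\leq\omega p^2\Big(x^2y+xy^2+\frac{4ky^2}N\Big)\leq3p^2\,\omega x.
\end{equation}
Put $\theta=u/(108\,p\ell)$, so that $|\theta\zeta|\leq1$. Since $e^z\leq1+z+z^2$ for $|z|\leq1$, the process
\[
\exp\Big(\theta(y_\tau-x_\tau)-\Big(\frac{49\theta pk}N+3\theta^2p^2\Big)S_\tau\Big)
\]
is a supermartingale up to time $\sigma$. We have $S_\sigma\leq9k$, and $441pk^2/N\leq u/2$ by \eqref{eq:relations}. So if (b) holds at $\sigma$, then the exponent is at least
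\[
\frac{\theta u}2-27\theta^2p\ell=\frac{u^2}{432\,p\ell}\geq4r.
\]

\noindent
(c) The total number of additions to $B$ is $|B_\tau|+D_\tau$. Before $\sigma$ it increases with conditional probability at least $\omega x_\tau/2$. As $(1-e^{-1})/2\geq0.3$, the process $\exp(0.3S_\tau-|B_\tau|-D_\tau)$ is a supermartingale up to $\sigma$. Moreover, $|B_\sigma|+D_\sigma\leq k+1/(4p)+1\leq1.4k$. So if (c) holds at $\sigma$, then the exponent is at least $k$.

\medskip\noindent
(d) Before $\sigma$, a deletion has conditional probability at most $\omega k/N$. Hence $\exp(D_\tau-2\omega k\tau/N)$ is a supermartingale up to $\sigma$. We have $2\omega k\sigma/N\leq18k^2/(uN)\leq0.018/p$. So if (d) holds at $\sigma$, then the exponent is at least $1/(5p)$.

\medskip\noindent
(e) The set $F$ grows with conditional probability at most $\omega$, so $\exp(|F_\tau|-2\omega\tau)$ is a supermartingale. If (e) holds at $\sigma$, then the exponent is at least $k$.
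\end{proof}

\subsection{Persistence of occupied clouds}\label{ss:persistence}

We now fix $H$ and a marked dynamics on $G(H)$. Let $\mathcal F_\tau$ describe everything that has happened up to time $\tau$, including the randomness of the removal rule. Then $\sigma$ is a bounded $(\mathcal F_\tau)$-stopping time. By Lemma~\ref{lem:domination}, each of the at most $k+1$ clouds that meet $B_\sigma$ also meets $I_\sigma$. We call such a cloud \emph{lost} if it is disjoint from $I_\tau$ for some $\tau\in[\sigma,\sigma+T]$.

\begin{proposition}{\bf [Few clouds are lost]}\label{prop:persistence}
For every $H$ and every marked dynamics, the probability that more than $1/p$ clouds are lost is at most $e^{-4r}$.
\end{proposition}

\begin{proof}
For a cloud $j$ that meets $B_\sigma$ and for $\tau\geq\sigma$, let $Z_j(\tau)$ be the number of its occupied vertices, frozen at $0$ once it reaches $0$. While $Z_j\geq1$, all unoccupied vertices of $j$ are free, because the vertices of a cloud have the same neighbors. Suppose that $Z_j=z\geq1$ and that the next proposal falls in $j$. Then $Z_j$ increases by $1$ with probability $(1-z/w)/\kappa$, and it decreases by $1$ with probability at most $z/w$, whatever the removal rule.

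Define
\begin{equation}
\varphi(z)=\frac{z!}{(2h)^z}\quad(0\leq z\leq h),\qquad\varphi(z)=\varphi(h)\quad(z>h).
\end{equation}
Then $\varphi(0)=1$ and $\varphi(z+1)\leq\varphi(z)/2$ for $z<h$. In particular, $\varphi(h)\leq2^{-h}$. For $1\leq z\leq h$, a downward move contributes at most
\[
\frac zw\,\varphi(z-1)=\frac{2h}w\,\varphi(z)=\frac{\varphi(z)}{4\kappa}
\]
to the expected increment of $\varphi(Z_j)$. For $1\leq z<h$, an upward move has probability at least $1/(2\kappa)$ and contributes at most $-\varphi(z)/(4\kappa)$. For $z=0$ and $z>h$ the increment vanishes. So in all cases the expected increment is at most $2^{-h}$.

Put $\Pi_\tau=\prod_j(1+\varphi(Z_j(\tau)))$. Each factor is at least $1$, and a step changes at most one factor. Hence $\EE[\Pi_{\tau+1}\mid\mathcal F_\tau]\leq(1+2^{-h})\Pi_\tau$ for $\tau\geq\sigma$. Since $h\geq5\ell$,
\[
\Pi_\sigma\leq\Big(1+\frac1{2h}\Big)^{k+1}\leq e^{1/(5p)},
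\qquad\text{and so}\qquad
\EE\,\Pi_{\sigma+T}\leq e^{1+1/(5p)}.
\]
Each lost cloud contributes a factor $2$ to $\Pi_{\sigma+T}$. By Markov's inequality, the probability in question is at most $e^{1+1/(5p)}2^{-1/p}\leq e^{-1/(5p)}\leq e^{-4r}$.
\end{proof}

\section{Analysis of the algorithm}\label{sec:analysis}

We return to an arbitrary bipartite graph. Section~\ref{ss:imbalanceproof} proves Proposition~\ref{prop:imbalance} and Section~\ref{ss:minorityproof} proves Proposition~\ref{prop:minority}.

\subsection{The imbalance martingale}\label{ss:imbalanceproof}

Count the vertices that have not been discarded, with a sign according to their side:
\begin{equation}\label{eq:Mj}
M_j=|(J_j\cup V_j)\cap L|-|(J_j\cup V_j)\cap R|.
\end{equation}
Thus $M_0=|L|-|R|$ and $M_n=M$. Write $X_j=M_{j+1}-M_j$ and $Y_j=m_j-m_{j+1}$. Let $d_j(\cdot)$ denote degrees in $G_j$, and let $\EE_j$ denote expectation given the first $j$ selections.

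\begin{proof}[Proof of Proposition~\ref{prop:imbalance}]
(i) Suppose that $V_j\neq\emptyset$ and that $v$ is selected next. Then $X_j=d_j(v)$ if $v\in L$, and $X_j=-d_j(v)$ if $v\in R$. The degrees on each side sum to $m_j$, so $\EE_jX_j=0$.

The edges that disappear are those incident to a neighbor of $v$. No two of these neighbors are adjacent, so $Y_j$ is the sum of their degrees. Averaging over $v$ gives
\begin{equation}\label{eq:key}
\EE_jY_j=\frac1{|V_j|}\sum_{v\in V_j}d_j(v)^2=\EE_jX_j^2.
\end{equation}
Hence $(M_j)$ is a martingale, and $\mathrm{Var}(M)=\sum_j\EE X_j^2=\EE\sum_jY_j=m$.

\medskip\noindent
(ii) Fix $\theta\in\mathbb R$ and put $\eta=\theta/\sqrt m$. Eventually $|\eta|\Delta\leq1$. Consider
\[
W_j=\exp\big(\mathrm i\eta(M_j-M_0)-\tfrac12\eta^2m_j\big),\qquad|W_j|\leq1.
\]
Since $|X_j|\leq\Delta$ and $0\leq Y_j\leq\Delta^2$, Taylor expansion gives
\[
\frac{W_{j+1}}{W_j}=e^{\mathrm i\eta X_j}e^{\eta^2Y_j/2}
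=1+\mathrm i\eta X_j+\tfrac12\eta^2(Y_j-X_j^2)+O\big(|\eta|^3\Delta\,(X_j^2+Y_j)\big),
\]
with an absolute implied constant. By (i) and \eqref{eq:key}, the second and third terms have conditional mean zero. Summing over $j$, we obtain
\[
\big|\EE e^{\mathrm i\theta(M-\EE M)/\sqrt m}-e^{-\theta^2/2}\big|=|\EE W_n-W_0|=O\big(|\theta|^3\Delta/\sqrt m\big),
\]
which proves the normal limit. The normalized variables have variance $1$, so they also converge in the $L^1$-Wasserstein distance. Therefore $\EE|M|/\sqrt m=\EE|c+\mathcal N|+o(1)$, where $c=\EE M/\sqrt m$ and $\mathcal N$ is standard normal. Finally, $\EE|c+\mathcal N|\geq\sqrt{2/\pi}$, with equality at $c=0$.
\end{proof}

\subsection{Early selections}\label{ss:minorityproof}

Step 1 below is a continuous-time form of Shearer's argument \cite{Shearer}.

\begin{proof}[Proof of Proposition~\ref{prop:minority}]
Run the algorithm in continuous time, selecting each residual vertex at rate $1$. Write $V(t)$, $J(t)$, $m(t)$ and $M(t)$ for the quantities at time $t$, and abbreviate $\mu=\mu(G)$.

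\medskip\noindent
{\bf 1.} Put $f(t)=\EE|V(t)|>0$ and $g(t)=\EE\,m(t)$. Selecting $v$ deletes $1+\deg v$ vertices, where $\deg$ is the residual degree. Hence $f'=-f-2g$. By the computation in \eqref{eq:key} and the Cauchy--Schwarz inequality,
\[
g'=-\EE\sum_{v\in V(t)}(\deg v)^2\leq-\frac{4g^2}f.
\]
The ratio $\bar d=2g/f$ therefore satisfies $\bar d'\leq\bar d(1-\bar d)$ and $\bar d(0)=d$. The function $\psi(t)=1+d/(1+dt)$ satisfies $\psi'=-(\psi-1)^2\geq\psi(1-\psi)$ and $\psi(0)>d$. By comparison, $\bar d\leq\psi$. Since $(\log f)'=-1-\bar d$, we get $f(t)\geq ne^{-2t}/(1+dt)$, and so
\begin{equation}\label{eq:early}
\EE|J(t)|=\int_0^tf(t')\,\mathrm dt'\geq e^{-2t}\,\frac nd\,\log(1+dt).
\end{equation}

\noindent
{\bf 2.} Let $Z(t)=|J(t)\cap L|-|J(t)\cap R|$. This process makes jumps of size $\pm1$ and has drift
\[
|V(t)\cap L|-|V(t)\cap R|=M(t)-Z(t).
\]
We have $\EE|Z(t)|\leq\mu$. Since $M(t)$ is a martingale, also $\EE|M(t)|\leq\EE|M|\leq\mu$. The martingale part of $Z$ has second moment $\EE|J(t)|\leq\mu$. Hence
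\begin{equation}\label{eq:Z}
\EE|Z(t)|\leq2t\mu+\sqrt\mu.
\end{equation}
As $J(t)\subseteq I^*$, we have $2M^{\min}\geq|J(t)|-|Z(t)|$. The claim follows from \eqref{eq:early}--\eqref{eq:Z}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Sections~\ref{ss:proofmain}--\ref{ss:prooftail} prove Theorems~\ref{thm:main}, \ref{thm:greedy} and \ref{thm:tail}, in this order. Section~\ref{ss:proofcor} deduces Corollary~\ref{cor:ratio}.

\subsection{Proof: polynomial gap}\label{ss:proofmain}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the parameters in \eqref{eq:parameters}, with $u\leq\frac1{64}$.

\medskip\noindent
{\bf 1. Choice of the graph.} Run the comparison process and its mirror image, in which left and right are exchanged, with the same proposals and marks. Let $\pi(H)$ be the probability, given $H$, that at least one of the two does not succeed. By Proposition~\ref{prop:growth}, $\EE\,\pi(H)\leq8e^{-4r}$. So $\pi(H)\leq16e^{-4r}$ with probability at least $\frac12$. We fix an $H$ that satisfies this bound and has the property in Lemma~\ref{lem:blocking}, and we take $G=G(H)$. This choice does not involve the controller.

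\medskip\noindent
{\bf 2. Marked dynamics.} Consider any marked dynamics on $G$. Suppose that the comparison process succeeds and that at most $1/p$ clouds are lost. We claim that, at every time $\tau\leq T$, at most $64uN$ left clouds meet $I_\tau$.

For $\tau\leq\sigma$, Lemmas~\ref{lem:domination} and \ref{lem:before} bound their number by $|A_\sigma|\leq k+1\leq64uN$. For $\sigma<\tau\leq\sigma+T$, let $\mathcal C$ be the set of clouds that meet $B_\sigma$ and are not lost. Then
\[
q^{|\mathcal C|}\leq y_\sigma\,q^{-1/p}\leq8u.
\]
Every cloud in $\mathcal C$ meets $I_\tau$, so a left cloud that meets $I_\tau$ has no neighbor in $\mathcal C$. The claim now follows from Lemma~\ref{lem:blocking}.

The mirror image gives the same bound for right clouds. By Step 1 and Proposition~\ref{prop:persistence}, applied once to each side, with probability at least $1-18e^{-4r}$ we have
\begin{equation}\label{eq:final}
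\max_{\tau\leq T}|I_\tau|\leq128uNw+2w\leq65un.
\end{equation}

\noindent
{\bf 3. Annealing.} Embed the given $\kappa$-annealing process in a marked dynamics by Lemma~\ref{lem:embedding}. The number of marked steps up to time $T$ is binomial with mean $T/\kappa\geq e^{3s}/n\geq e^{2s}$. By Chernoff's bound, it is less than $e^s$ with probability at most $\exp(-e^{2s}/8)\leq\exp(-n^2/8)\leq e^{-4r}$. Outside this event, \eqref{eq:final} covers the first $e^s$ steps of the annealing process. The total failure probability is at most $19e^{-4r}\leq e^{-r}$, and $65un=65000\,(\kappa rs)^{1/3}n^{2/3}\log n$.
\end{proof}

\subsection{Proof: worst case of the greedy algorithm}\label{ss:proofgreedy}

We need Burkholder's weak-type inequality for the square function \cite[Theorem 3.1]{Burkholder}: every real martingale $(M_j)$ satisfies
\begin{equation}\label{eq:burkholder}
\PP\Big(\sum_j(M_{j+1}-M_j)^2>b^2\Big)\leq\frac3b\,\sup_j\EE|M_j|,\qquad b>0.
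\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Put
\begin{equation}
\Phi_n(d)=\frac{n\log n}{3d}+\sqrt{\frac{nd}\pi},\qquad K_n=\Big(\frac9{4\pi}\,n^2\log n\Big)^{1/3}.
\end{equation}
The minimum of $\Phi_n$ over $d>0$ is $K_n$, attained at $d_n^*=(\frac{4\pi}9\,n\log^2n)^{1/3}$.

\medskip\noindent
{\bf 1. Lower bound when $\Delta\leq n^{3/5}$.} We may assume that $d>0$. Take $t=1/\log n$ in Proposition~\ref{prop:minority} and write $\mu=\mu(G)$. By \eqref{eq:split},
\begin{equation}\label{eq:lower}
(1+2t)\mu+\sqrt\mu\geq e^{-2t}\,\frac nd\,\log(1+dt)+\EE|M|.
\end{equation}
Suppose first that $d\leq n^{1/3}$. The function $d\mapsto d^{-1}\log(1+dt)$ is decreasing. So the right-hand side is at least $(\frac13+o(1))\,n^{2/3}\log n$, which exceeds $K_n$ for large $n$.

Suppose next that $d>n^{1/3}$. Then $\Delta^2/m\leq2n^{6/5-4/3}\to0$, and $\log(1+dt)\geq(\frac13+o(1))\log n$. By \eqref{eq:absM}, the right-hand side is at least $(1+o(1))\Phi_n(d)$. In both cases $\mu\geq(1+o(1))K_n$. The argument applies to every sequence of graphs, so the error term is uniform.

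\medskip\noindent
{\bf 2. Lower bound in general.} It suffices to consider graphs with $\mu(G)\leq K_n$. We show that the first $j_0=\lceil\sqrt n\,\rceil$ selections remove all large degrees but only $o(n)$ vertices.

Apply \eqref{eq:burkholder} to the martingale \eqref{eq:Mj}, with $b=n^{0.7}$. Since $\sup_j\EE|M_j|\leq\mu(G)=o(b)$, we have $\sum_jX_j^2\leq b^2$ with probability $1-o(1)$. On this event, by Cauchy--Schwarz,
\[
n-|V_{j_0}|\leq j_0+\sum_{j<j_0}|X_j|\leq j_0+b\sqrt{j_0}=O(n^{0.95}).
\]
A vertex whose residual degree exceeds $n^{0.55}$ survives the next selection with probability at most $1-n^{-0.45}$. Residual degrees never increase. Hence $G_{j_0}$ has maximum degree at most $n^{0.55}$, except with probability at most $n\exp(-n^{0.05})$.

So with probability $1-o(1)$ the graph $G_{j_0}$ has $(1-o(1))n$ vertices and satisfies the hypothesis of Step 1. Given $G_{j_0}$, the rest of the run is the greedy algorithm on $G_{j_0}$. Therefore $\mu(G)\geq\EE\,\mu(G_{j_0})\geq(1+o(1))K_n$.

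\medskip\noindent
{\bf 3. Upper bound.} Adding an isolated vertex increases $\mu$ by $1$, so we may assume that $n$ is even. Let $G$ have $n/2$ vertices on each side, with each possible edge present independently with probability $p_n=2d_n^*/n$. In this step, expectations include the randomness of $G$.

By Chernoff's bound, all degrees are $(1+o(1))d_n^*$, except with probability $o(1/n)$. For such graphs $m=(1+o(1))nd_n^*/2$ and $\Delta^2/m\to0$. Proposition~\ref{prop:imbalance}(ii) gives
\begin{equation}\label{eq:upperM}
\EE|M|=(1+o(1))\sqrt{nd_n^*/\pi}.
\end{equation}

The greedy algorithm can be run by scanning the vertices in a uniformly random order and selecting each one that is free. When a vertex is scanned, reveal only its edges to the vertices already selected. If $j$ of these lie on the opposite side, then it is selected with conditional probability $(1-p_n)^j$. Once both sides contain at least $p_n^{-1}\log d_n^*$ selected vertices, this probability is at most $1/d_n^*$. The expected number of further selections is then at most $n/d_n^*$. Consequently
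\begin{equation}\label{eq:upperMin}
2\,\EE M^{\min}\leq\frac{2\log d_n^*}{p_n}+2+\frac{2n}{d_n^*}=(1+o(1))\,\frac{n\log n}{3d_n^*}.
\end{equation}
By \eqref{eq:split} and \eqref{eq:upperM}--\eqref{eq:upperMin}, we have $\EE\,\mu(G)\leq(1+o(1))\Phi_n(d_n^*)=(1+o(1))K_n$. Some realization of $G$ satisfies the same bound.
\end{proof}

\subsection{Proof: upper tail}\label{ss:prooftail}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Assume that $|L|\geq|R|$, and put $\delta=4K/n\leq\frac12$. Let $\QQ$ be the law of the algorithm in which a residual vertex is selected with probability proportional to $1+\delta$ if it lies in $L$, and to $1-\delta$ if it lies in $R$.

At each step, the expected numbers of vertices discarded from $L$ and from $R$ are in the ratio $(1-\delta):(1+\delta)$. Hence
\[
\EE_\QQ|L\setminus I^*|=\frac{1-\delta}{1+\delta}\,\EE_\QQ|R\setminus I^*|\leq(1-\delta)|L|,
\]
so that $\EE_\QQ|I^*|\geq\delta|L|\geq2K$. Since $|I^*|\leq n$, the event $\mathcal E=\{|I^*|\geq K\}$ satisfies $\QQ(\mathcal E)\geq K/n$.

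This event is determined by the first $K$ steps. Let $\Lambda$ be the likelihood ratio of $\QQ$ with respect to $\PP$ for these steps. Each of its $K$ factors is the weight of the selected vertex divided by the average weight of the residual vertices, or is $1$ if the algorithm has ended. Under $\PP$, each factor has conditional mean $1$ and conditional variance at most $\delta^2/(1-\delta)^2\leq4\delta^2$. Thus $\EE\Lambda^2\leq\exp(4\delta^2K)=\exp(64K^3/n^2)$. By Cauchy--Schwarz, $\QQ(\mathcal E)^2\leq\PP(\mathcal E)\,\EE\Lambda^2$, which is the claim.
\end{proof}

\subsection{Proof: approximation ratio}\label{ss:proofcor}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
(i) Apply Theorem~\ref{thm:main} with $\kappa=1$ and $r=s=n^\varepsilon$. For large $n$ we have $Cn^{2/3+2\varepsilon/3}\log n<\frac12n^{2/3+\varepsilon}\leq n^{-1/3+\varepsilon}\alpha(G)$.

\medskip\noindent
(ii) Theorem~\ref{thm:main} with $\kappa=1$, $r=\log n$ and $s=a\log n$ gives a graph on which every schedule satisfies
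\[
\EE\max_{\tau\leq n^a}|I_\tau|\leq Ca^{1/3}n^{2/3}(\log n)^{5/3}+1.
\]
Dividing by $\alpha(G)\geq n/2$ gives the upper bound. For the lower bound, take $\lambda_\tau\equiv\infty$. By \eqref{eq:wait} and Markov's inequality, $\EE\max_{\tau\leq n^a}|I_\tau|\geq(1-o(1))\mu(G)$, uniformly in $G$. The claim follows from Theorem~\ref{thm:greedy}, since $\alpha(G)\leq n$ and $(9/4\pi)^{1/3}>\frac12$.
\end{proof}

\end{document}
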